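\documentclass[a4paper, reqno, 10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\oB}{\mathring{\mathcal{B}}}
\newcommand{\oZ}{\mathring{\mathcal{Z}}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfw}{\mathbf{w}}

\begin{document}

\title[Kac--Moody Richardson varieties]{A short proof of the upper cluster structure on Kac--Moody Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bao and Ye that open Richardson varieties of symmetrizable Kac--Moody type carry upper cluster structures, and we obtain the same seed. The argument covers twisted products of flag varieties with no extra work. It takes place in a single field of rational functions, rests on one $2\times 2$ determinant, and assumes no previously known cluster structure.
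\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Richardson varieties}

Consider a minimal Kac--Moody group $G$ of symmetrizable type over $\BC$, with opposite Borel subgroups $B^\pm$ and Weyl group $W$. Each pair $v\le w$ in $W$ determines an open Richardson variety
\[
\oB_{v,w}=(B^+\dot wB^+\cap B^-\dot vB^+)/B^+ .
\]
Bao and Ye \cite{BY} attach a seed $\bfs(v,\bfw)$ to $v$ and a reduced expression $\bfw$ of $w$. Our purpose is to give a simpler proof of their main theorem \cite[Theorem 5.13]{BY}.

\begin{thmintro}[Theorem~\ref{thm:main}]\label{thm:1}
The ring $\BC[\oB_{v,w}]$ is isomorphic to the upper cluster algebra of $\bfs(v,\bfw)$.
\end{thmintro}

The problem goes back to Leclerc \cite{Lec}. In types $ADE$ the seed is due to M\'enard \cite{Men}, and Cao--Keller \cite{CK} showed by categorical methods that it gives an upper cluster structure. In all finite types, cluster structures were obtained through braid varieties in \cite{CGG+} and \cite{GLSS,GLS}. The only proof we know of in Kac--Moody type is that of \cite{BY}.

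\subsection{Twisted products}

For any word $\bfw=(i_1,\dots,i_n)$, reduced or not, put
\[
\oZ_\bfw=B^+\dot s_{i_1}B^+\times^{B^+}\cdots\times^{B^+}B^+\dot s_{i_n}B^+/B^+ .
\]
Let $\oZ_{v,\bfw}$ be the preimage of $B^-\dot vB^+/B^+$ under the multiplication map $\oZ_\bfw\to G/B^+$. It is non-empty exactly when $v$ is at most the Demazure product $m_*(\bfw)$.

\begin{thmintro}[Theorem~\ref{thm:main}]\label{thm:2}
For every word $\bfw$ and every $v\le m_*(\bfw)$, the ring $\BC[\oZ_{v,\bfw}]$ is isomorphic to the upper cluster algebra of $\bfs(v,\bfw)$.
\end{thmintro}

This is \cite[Theorem 6.5]{BY}, where it is deduced from Theorem~\ref{thm:1} for a larger group. We prove it directly. Theorem~\ref{thm:1} is the case of a reduced word, for which $\oZ_{v,\bfw}\cong\oB_{v,w}$.

\subsection{Strategy of the proof}

The cell $\oZ_\bfw$ is an affine space with coordinates $z_1,\dots,z_n$. We realize each $\BC[\oZ_{u,\bfw}]$ as a ring $R_u\subset\BC(z_1,\dots,z_n)$ of invariants of a unipotent group, and let $u$ grow from $e$ to $v$ one letter at a time. Consecutive rings satisfy
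\[
R_u[\tau^{-1}]=R_{us_i}[\tau^{\pm1}],
\]
where $\tau$ is a ratio of two minors. A determinantal identity writes $\tau$ as a sum of Laurent monomials $t_k$ in the cluster variables. The relevant exchange ratios are quotients of the $t_k$, and each mutation in M\'enard's sequence adds one more term to a partial sum. At the end of the sequence, $\tau^{-1}$ is therefore the exchange ratio of the vertex to be deleted. Inverting $\tau$ freezes the neighbours of this vertex, and comparing coefficients of powers of $\tau$ gives $R_{us_i}$. The same identity settles the starting case $u=e$.

Apart from the standard structure theory of $G$, the only substantial input is the upper bound theorem of Berenstein--Fomin--Zelevinsky \cite{BFZ}. We do not need the main tools of \cite{BY}: the cluster structures and reflection maps on double Bott--Samelson cells from \cite{SW}, rational quasi-cluster maps, compatibilities between charts of the Bruhat atlas, factoriality of Richardson varieties, and thickening. We do not discuss the further results of \cite{BY}, such as those on total positivity.

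Several ideas are borrowed. The mutation sequence comes from \cite{Men,BY}, and the link between $\tau$ and the deleted vertex was found in \cite[Proposition 5.9]{BY}. The use of unipotent invariants and the choice of minors follow Leclerc \cite{Lec}. In symmetric type, Bi \cite{Bi} showed with quiver Hecke algebras that these minors are cluster monomials in $\bfs(v,\bfw)$; Proposition~\ref{prop:step}(a) is a weaker, elementary statement of this kind. The shape of $t_k$ is that of the Chamber Ansatz \cite{MR}. Our contribution is the partial sum computation of \S\ref{sec:step}, and the observation that, inside one field, this computation suffices.

\section{Preliminaries}

\subsection{Kac--Moody groups}\label{sec:KM}

Let $(a_{ij})_{i,j\in I}$ be the generalized Cartan matrix, where $a_{ij}=\langle\alpha_j^\vee,\alpha_i\rangle$ as in \cite{BY}. Fix positive integers $d_i$ with $a_{ij}d_j=a_{ji}d_i$. We take $G$ simply connected, so that it is generated by the images of the root homomorphisms $\phi_i:SL_2\to G$. Write $B^\pm=TU^\pm$ and
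\[
x_i(b)=\phi_i\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
y_i(b)=\phi_i\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad
\dot s_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
For $u\in W$, let $\dot u$ be the product of the $\dot s_i$ along a reduced expression. The group $U_u=U^+\cap\dot uU^-\dot u^{-1}$ is unipotent of dimension $\ell(u)$. We use the following standard facts; see \cite[Chapters V--VII]{Kum}. The last one goes back to \cite[Appendix]{KL}.
\begin{itemize}
\item[(K1)] $G=\bigsqcup_{u\in W}B^-\dot uB^+$.
\item[(K2)] The map $b\mapsto x_i(b)\dot s_iB^+$ is an isomorphism $\BC\to B^+\dot s_iB^+/B^+$, and $U^+\dot s_iU^+=x_i(\BC)\dot s_iU^+$.
\item[(K3)] If $us_i>u$, then $(x,b)\mapsto x\,\dot ux_i(b)\dot u^{-1}$ is an isomorphism of varieties $U_u\times\BC\to U_{us_i}$.
\item[(K4)] The action map $U_u\times(B^-\dot uB^+/B^+)\to\dot uB^-B^+/B^+$ is an isomorphism of ind-varieties.
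\end{itemize}

\subsection{Generalized minors}

Let $\eta_j$ be a highest weight vector of the fundamental module $L(\omega_j)$. Weights are taken in a realization with linearly independent simple roots. Let $\Delta_j(g)$ be the coefficient of $\eta_j$ in $g\eta_j$. This function is invariant under $U^-$ on the left and under $U^+$ on the right. We have
\begin{equation}\label{eq:top}
g\eta_j\in\BC^\times\dot u\eta_j+\sum_{\mu<u\omega_j}L(\omega_j)_\mu\qquad\text{for }g\in B^-\dot uB^+ .
\end{equation}
By (K1), it follows that $g\in B^-B^+$ if and only if $\Delta_j(g)\ne0$ for all $j$.

In $L(\omega_j)$, the sum of the weight spaces with weights in $\omega_j+\BZ\alpha_i$ is stable under $\phi_i(SL_2)$, and so is the sum of the other weight spaces. For $j\ne i$ the first sum is the trivial module $\BC\eta_j$. For $j=i$ it is the standard module $V_i$, with basis $\eta_i,\dot s_i\eta_i$. The block of $g$ on $V_i$ is
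\[
M_i(g)=\begin{pmatrix}\Delta_i(g)&\Delta_i(g\dot s_i)\\ \Delta_i(\dot s_i^{-1}g)&\Delta_i(\dot s_i^{-1}g\dot s_i)\end{pmatrix}.
\]
Hence, for $\gamma,\gamma'\in SL_2$ and $j\ne i$,
\begin{equation}\label{eq:equiv}
M_i\bigl(\phi_i(\gamma)g\phi_i(\gamma')\bigr)=\gamma M_i(g)\gamma',\qquad
\Delta_j\bigl(\phi_i(\gamma)g\phi_i(\gamma')\bigr)=\Delta_j(g).
\end{equation}
The next identity is due to Fomin--Zelevinsky \cite[Theorem 1.17]{FZ99} in finite type, and the usual proof applies in general.

\begin{lem}\label{lem:det}
We have $\det M_i(g)=\prod_{j\ne i}\Delta_j(g)^{-a_{ij}}$.
\end{lem}

\begin{proof}
Suppose $g=g_-tg_+\in U^-TU^+$. As $g_+$ preserves $V_i$ and $g_-$ preserves its complement, $M_i(g)=M_i(g_-)M_i(t)M_i(g_+)$, with unitriangular outer factors. So both sides equal $(2\omega_i-\alpha_i)(t)$. An arbitrary $g$ is a product of elements $x_j(b)$ and $y_j(b)$. Both sides are polynomials in the parameters of such a product, and for generic parameters the product lies in $B^-B^+$.
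\end{proof}

\subsection{Cluster algebras}\label{sec:cluster}

A \emph{seed} $\bfs$ in a field containing $\BC$ consists of a finite set of vertices, each mutable or frozen, algebraically independent elements $A_k$ indexed by the vertices, and an integer matrix $(\varepsilon_{kr})$ with $\varepsilon_{kr}d_r=-\varepsilon_{rk}d_k$ for some positive multipliers $d_k$. We call $k$ and $r$ \emph{adjacent} if $\varepsilon_{kr}\ne0$. The \emph{exchange ratio} of $k$ is $X_k=\prod_rA_r^{\varepsilon_{kr}}$.

Put $[a]_+=\max(a,0)$. Mutation at a mutable vertex $k$ negates row $k$ and column $k$, adds $[\varepsilon_{rk}]_+\varepsilon_{ks}+\varepsilon_{rk}[-\varepsilon_{ks}]_+$ to every other entry $\varepsilon_{rs}$, keeps the multipliers, and replaces $A_k$ by
\begin{equation}\label{eq:Amut}
A'_k=A_k^{-1}(1+X_k)\prod_rA_r^{[-\varepsilon_{kr}]_+}.
\end{equation}
By substitution (cf.\ \cite[Proposition 3.9]{FZ07}), it inverts $X_k$, and for $r\neq k$ it acts by
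\begin{equation}\label{eq:Xmut}
X_r\longmapsto\begin{cases}X_r(1+X_k^{-1})^{-\varepsilon_{rk}}&\text{if }\varepsilon_{rk}\ge0,\\ X_r(1+X_k)^{-\varepsilon_{rk}}&\text{if }\varepsilon_{rk}\le0.\end{cases}
\end{equation}
Entries between two frozen vertices never affect the variables or the other entries, and we disregard them. Accordingly, \emph{a formula for the exchange ratio of a frozen vertex is always meant up to a Laurent monomial in the frozen variables.}

Let $L=\BC[A_r^{\pm1}]$ be the Laurent polynomial ring of $\bfs$. The \emph{upper cluster algebra} $\CU(\bfs)$ is the intersection of these rings over all seeds obtained from $\bfs$ by mutations. We say that $\bfs$ has \emph{full rank} if the rows of its matrix indexed by mutable vertices are linearly independent.

\begin{thm}[{\cite[Corollary 1.9, Lemmas 3.2 and 4.1]{BFZ}}]\label{thm:BFZ}
Mutation preserves full rank. If $\bfs$ has full rank, then
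\[
\CU(\bfs)=L\cap\bigcap_{k\ \mathrm{mutable}}S_k,\qquad\text{where } S_k=\BC[A_r^{\pm1}:r\ne k][A_k,A'_k].
\]
\end{thm}

We record a routine consequence.

\begin{lem}\label{lem:freeze}
Let $\bfs$ have full rank, and let $q$ be a frozen vertex. Let $\tau\in\CU(\bfs)$ be a Laurent monomial in the $A_r$. Suppose that $A_q$ has exponent $-1$ in $\tau$, and that the mutable variables occurring in $\tau$ are exactly those adjacent to $q$. Let $\bfs'$ be obtained by freezing these vertices and deleting $q$. Then $\bfs'$ has full rank, and $\CU(\bfs)[\tau^{-1}]=\CU(\bfs')[\tau^{\pm1}]$.
\end{lem}

\begin{proof}
The rows that stay mutable vanish in column $q$, so $\bfs'$ has full rank. If $A_k$ occurs in $\tau$, then $S_k[\tau^{-1}]=L$; otherwise $S_k[\tau^{-1}]=S_k$. Localization commutes with finite intersections, so Theorem~\ref{thm:BFZ} for $\bfs$ and $\bfs'$ gives $\CU(\bfs)[\tau^{-1}]=\CU(\bfs')[A_q^{\pm1}]$. Finally, $\tau A_q$ is a unit of $\CU(\bfs')$.
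\end{proof}

\section{Richardson varieties and invariants}

From now on we fix a word $\bfw=(i_1,\dots,i_n)$ and an element $v\le m_*(\bfw)$.

\subsection{Minors as polynomials}

By (K2), the map $z\mapsto[x_{i_1}(z_1)\dot s_{i_1},\dots,x_{i_n}(z_n)\dot s_{i_n}]$ identifies $\BC^n$ with $\oZ_\bfw$. For $0\le k\le n$ put
\[
g_k=g_k(z)=x_{i_1}(z_1)\dot s_{i_1}\cdots x_{i_k}(z_k)\dot s_{i_k}.
\]
The group $U^+$ acts on $\oZ_\bfw$ from the left, and (K2) gives $g_k(x\cdot z)\in xg_k(z)U^+$ for $x\in U^+$. For $u\in W$ and $j\in I$ define
\[
D^u_{j,k}=\Delta_j(\dot u^{-1}g_k)\in\BC[z_1,\dots,z_k].
\]
These polynomials are $U_u$-invariant, because $\dot u^{-1}U_u\dot u\subset U^-$. For $k\ge1$ we also put
\[
N^u_k=\prod_{j\ne i_k}(D^u_{j,k})^{-a_{i_kj}},\qquad t^u_k=\frac{N^u_k}{D^u_{i_k,k-1}\,D^u_{i_k,k}},\qquad t^u_\infty=1,
\]
where $t^u_k$ is defined when its denominator is non-zero.

\begin{lem}\label{lem:minors}
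\begin{enumerate}
\item If $j\ne i_k$, then $D^u_{j,k}=D^u_{j,k-1}$. If $j=i_k$, then $\partial D^u_{j,k}/\partial z_k=D^u_{j,k-1}$.
\item Let $us_i>u$. Then $D^{us_i}_{j,k}=D^u_{j,k}$ for $j\ne i$. The polynomials $F_k=D^u_{i,k}$ and $H_k=D^{us_i}_{i,k}$ satisfy
\begin{equation}\label{eq:key}
F_{k-1}H_k-H_{k-1}F_k=N^u_k\qquad\text{whenever }i_k=i.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have $g_k=g_{k-1}\,\phi_{i_k}\left(\begin{smallmatrix}z_k&-1\\1&0\end{smallmatrix}\right)$, so all claims except \eqref{eq:key} follow from \eqref{eq:equiv}. For $i_k=i$, \eqref{eq:equiv} also gives $M_i(\dot u^{-1}g_k)=\left(\begin{smallmatrix}F_k&-F_{k-1}\\H_k&-H_{k-1}\end{smallmatrix}\right)$. Now apply Lemma~\ref{lem:det}.
\end{proof}

\subsection{The left-most subexpression}

Put $\sigma_0=v^{-1}$ and $\sigma_k=\min(\sigma_{k-1},\sigma_{k-1}s_{i_k})$. The lifting property of the Bruhat order gives $\sigma_k^{-1}\le m_*(i_{k+1},\dots,i_n)$ for all $k$, so $\sigma_n=e$. The positions $p_1<\dots<p_m$ at which $\sigma_k<\sigma_{k-1}$ form the \emph{left-most subexpression} of $v$, and $m=\ell(v)$. Set $p_0=0$, $p_{m+1}=n+1$ and $v_l=s_{i_{p_1}}\cdots s_{i_{p_l}}$. Then $v_m=v$, and $\sigma_k=v^{-1}v_l$ for $p_l\le k<p_{l+1}$. By (K3), $U_{v_l}\subset U_v$.

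\begin{lem}\label{lem:leftmost}
\begin{enumerate}
\item The polynomial $D^{v_l}_{j,k}$ is non-zero for $k\ge p_l$, and is $U_v$-invariant for $p_l\le k<p_{l+1}$.
\item If $l\ge1$ and $i=i_{p_l}$, then $D^{v_l}_{i,p_l-1}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show, as in Deodhar's decomposition \cite{Deo}, that $\dot v^{-1}g_k\in B^-\dot\sigma_kB^+$ for all $k$, for $z$ in a Zariski dense set. This is clear for $k=0$. Suppose it holds for $k-1$, and write $i=i_k$ and $\sigma=\sigma_{k-1}$. By (K2), $\dot v^{-1}g_k\in B^-\dot\sigma x_i(b)\dot s_iB^+$, where $z_k\mapsto b$ is a bijection of $\BC$ depending on $z_1,\dots,z_{k-1}$. If $\sigma s_i<\sigma$, this double coset is $B^-\dot\sigma\dot s_iB^+$. If $\sigma s_i>\sigma$ and $b\ne0$, it is $B^-\dot\sigma y_i(b^{-1})B^+=B^-\dot\sigma B^+$. So each $z_k$ has to avoid at most one value, determined by the earlier coordinates.

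For such $z$, consider the vector $\dot v^{-1}g_k\eta_j$. Up to a non-zero constant, $D^u_{j,k}$ is its component of weight $v^{-1}u\omega_j$. By \eqref{eq:top}, the component of weight $\sigma_k\omega_j$ is non-zero and all other components have lower weight. Replacing $z$ by $x\cdot z$, with $x\in U_v$, multiplies the vector by $\dot v^{-1}x\dot v\in U^-$, which does not change the top component. This proves (1) for $k<p_{l+1}$. Non-vanishing for larger $k$ follows from Lemma~\ref{lem:minors}(1).

For (2), take $k=p_l-1$. Since $\sigma_k\alpha_i<0$, the weight $v^{-1}v_l\omega_i=\sigma_k\omega_i-\sigma_k\alpha_i$ is higher than $\sigma_k\omega_i$, so its component vanishes.
\end{proof}

\subsection{The coordinate rings}

Let $u$ be one of the $v_l$. The set
\[
O_u=\{z\in\BC^n: g_n(z)\in\dot uB^-B^+\}=\{z\in\BC^n: D^u_{j,n}(z)\ne0\text{ for all }j\}
\]
is open and affine, and it is non-empty by Lemma~\ref{lem:leftmost}. Pulling back (K4) along the equivariant map $z\mapsto g_n(z)B^+$ shows that the action map $U_u\times\oZ_{u,\bfw}\to O_u$ is an isomorphism. Therefore
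\begin{equation}\label{eq:R}
\BC[\oZ_{u,\bfw}]\cong R_u:=\BC[O_u]^{U_u}\subset\BC(z).
\end{equation}

\begin{prop}\label{prop:rings}
Let $1\le l\le m$, $u=v_{l-1}$, $i=i_{p_l}$ and $\tau=D^{v_l}_{i,n}/D^u_{i,n}$. Then $\tau$ lies in $R_u$, it is transcendental over the field $\BC(z)^{U_{v_l}}$, and
\[
R_u[\tau^{-1}]=R_{v_l}[\tau^{\pm1}].
\]
\end{prop}

\begin{proof}
The function $\tau$ is regular on $O_u$ and $U_u$-invariant, and $\tau^{-1}$ is regular on $O_{v_l}$. Put $\xi(b)=\dot ux_i(b)\dot u^{-1}\in U_{v_l}$. By \eqref{eq:equiv},
\[
\tau^{-1}(\xi(b)\cdot z)=\tau^{-1}(z)+b.
\]
So $\tau$ has an infinite $U_{v_l}$-orbit, which gives the transcendence. By (K3), the map $(x,b,z)\mapsto x\xi(b)\cdot z$ is an isomorphism $U_u\times\BC\times\oZ_{v_l,\bfw}\to O_{v_l}$. Hence $\BC[O_{v_l}]^{U_u}=R_{v_l}[b]=R_{v_l}[\tau^{-1}]$.

By Lemma~\ref{lem:minors}(2), $O_u\cap O_{v_l}$ is the locus $\tau\ne0$ in $O_u$, and also the locus $\tau^{-1}\ne0$ in $O_{v_l}$. So both sides of the asserted equality are $\BC[O_u\cap O_{v_l}]^{U_u}$.
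\end{proof}

\section{Upper cluster structures}

\subsection{The seeds}

For a position $k$, let $k^+$ and $k^-$ be the next and the previous position in $\bfw$ with the letter $i_k$. If there is none, put $k^+=\infty$ or $k^-=0$, respectively.

The seed $\bfs_0$ has vertices $1,\dots,n$, and $k$ is frozen if $k^+=\infty$. The multiplier of $k$ is $d_{i_k}$. The variables and the matrix are
\[
A_k=D^e_{i_k,k},\qquad
\varepsilon_{kr}=\begin{cases}
1&\text{if }r=k^-,\\
-1&\text{if }r=k^+,\\
a_{i_ki_r}&\text{if }r<k<r^+<k^+,\\
-a_{i_ki_r}&\text{if }k<r<k^+<r^+,\\
0&\text{otherwise.}
\end{cases}
\]
With the convention $A_0=1$, Lemma~\ref{lem:minors}(1) gives
\begin{equation}\label{eq:tri}
A_k\in A_{k^-}z_k+\BC[z_1,\dots,z_{k-1}],\qquad N^e_k=\prod_{r:\,r<k<r^+}A_r^{-a_{i_ki_r}},\qquad t^e_k=\frac{N^e_k}{A_{k^-}A_k}.
\end{equation}
In particular the $A_k$ are algebraically independent. Comparing exponents, we find
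\begin{equation}\label{eq:X0}
X_k=t^e_{k^+}/t^e_k\qquad(1\le k\le n),
\end{equation}
with the convention of \S\ref{sec:cluster} when $k$ is frozen.

\begin{defi}\label{def:seed}
For $1\le l\le m$ we define a seed $\bfs_l$ in $\BC(z)$, with vertex set $\{1,\dots,n\}\setminus\{p_1,\dots,p_l\}$. Let $p=p_l$, and let $q$ be the last position with the letter $i_p$. Starting from $\bfs_{l-1}$:
\begin{enumerate}
\item mutate at $p,p^+,\dots,q^-$ in this order (do nothing if $q=p$), and call the result $\hat\bfs_l$;
\item freeze the vertices adjacent to $q$, and delete $q$;
\item rename each mutated vertex $k$ as $k^+$.
\end{enumerate}
We put $\bfs(v,\bfw)=\bfs_m$.
\end{defi}

Proposition~\ref{prop:step}(b) will show that the vertices in (1) are mutable and that $q$ is frozen.

\begin{rem}
This is the seed of \cite[Definition 5.11]{BY}. There, the $c$-th smallest vertex with the letter $i$ is labelled $(i,c)$, and step (3) does not alter these labels. The matrix of $\bfs_0$ is the amalgamated matrix of \cite[\S2.7]{BY} written out, with the vertices $(i,0)$ removed.
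\end{rem}

\subsection{The initial seed}

The following case is known \cite{BFZ,Wil,SW}. We include a proof, since \eqref{eq:key} gives one quickly.

\begin{prop}\label{prop:base}
The seed $\bfs_0$ has full rank, and $\CU(\bfs_0)=R_e$.
\end{prop}

\begin{proof}
The last non-zero entry in a mutable row $k$ is in column $k^+$. These columns are distinct, so $\bfs_0$ has full rank. In the rest of the proof we omit the superscript $e$.

The $A_k$ are pairwise non-proportional, and we show by induction that they are irreducible in $\BC[z]$. By \eqref{eq:tri}, $A_k$ can be reducible only if $k^-\ne0$ and the prime $A_{k^-}$ divides $A_k$. Then $A_{k^-}$ divides $N_k$ by \eqref{eq:key}. This is impossible, as $N_k$ is a product of primes $A_r$ with $r<k$ and $i_r\ne i_k$.

Let $k$ be mutable. Take $u=e$ and $i=i_k$ in Lemma~\ref{lem:minors}, and put $E=F_{k-1}H_{k^+}-H_{k-1}F_{k^+}$. Using \eqref{eq:key} at $k$ and at $k^+$, we get
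\[
A_kE=A_{k^+}N_k+A_{k^-}N_{k^+}=A_{k^+}N_k(1+X_k),\qquad E\in N_kz_{k^+}+\BC[z_1,\dots,z_{k^+-1}].
\]
By the first formula, $A'_k$ is $E$ times a Laurent monomial in the $A_r$ with $r\ne k$. So $E\in S_k$ and $S_k\subset\BC[z][A_r^{-1}:r\ne k]$. Conversely, $z_r\in S_k$ by induction on $r$. Indeed, for $r\ne k^+$ we solve for $z_r$ in \eqref{eq:tri}, and for $r=k^+$ we solve for it in the second formula; the coefficient of $z_r$ is a unit of $S_k$ in both cases. Thus
\[
S_k=\BC[z][A_r^{-1}:r\ne k],\qquad\text{and likewise}\qquad L=\BC[z][A_1^{-1},\dots,A_n^{-1}].
\]
As the $A_r$ are distinct primes, Theorem~\ref{thm:BFZ} gives $\CU(\bfs_0)=\BC[z][A_r^{-1}:r^+=\infty]=\BC[O_e]=R_e$.
\end{proof}

\subsection{The mutation sequence}\label{sec:step}

Let $\Gamma_l$ be the group of Laurent monomials in the variables of $\bfs_l$ at the vertices $k<p_l$. We never need to know the exchange ratios of these vertices.

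\begin{prop}\label{prop:step}
For $0\le l\le m$, the seed $\bfs_l$ is well defined and has the following properties.
\begin{enumerate}
\item[(a)] We have $D^{v_l}_{j,p_l}\in\Gamma_l$ for all $j$, and $D^{v_l}_{i_k,k}\in A_k\Gamma_l$ for all $k>p_l$. The elements of $\Gamma_l$ are $U_v$-invariant.
\item[(b)] For every $k>p_l$ we have $X_k=t^{v_l}_{k^+}/t^{v_l}_k$, and $k$ is frozen if and only if $k^+=\infty$.
\item[(c)] If $l\ge1$, the function $\tau$ of Proposition~\ref{prop:rings} is a Laurent monomial in the variables of $\hat\bfs_l$. In it, $A_q$ has exponent $-1$, and the mutable variables that occur are exactly those adjacent to $q$.
\end{enumerate}
\end{prop}

\begin{proof}
For $l=0$ this is the definition of $\bfs_0$ together with \eqref{eq:X0}. Let $l\ge1$, and assume (a) and (b) for $l-1$. By (b), the mutations defining $\bfs_l$ are allowed. Put $u=v_{l-1}$, $p=p_l$ and $i=i_p$. We omit the superscript $u$, take $F_k,H_k$ as in Lemma~\ref{lem:minors}, and let $A_r$ denote the variables of $\bfs_{l-1}$. The variables with $r<p$ are not mutated, so they generate $\Gamma_l$. They are $U_v$-invariant by (a) for $l-1$ and Lemma~\ref{lem:leftmost}(1).

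Write $f\equiv g$ if $f/g\in\Gamma_l$. By (a) for $l-1$ and Lemma~\ref{lem:minors}(1), for $k\ge p-1$ we have
\begin{equation}\label{eq:DA}
D_{j,k}\equiv\begin{cases}A_r&\text{if $r$ is the last position in $[p,k]$ with the letter $j$},\\ 1&\text{if there is no such position.}\end{cases}
\end{equation}
Put $\tau_k=H_k/F_k$ for $k\ge p-1$, so that $\tau_q=\tau_n=\tau$, and put $\tau_\infty=\tau$. Lemmas~\ref{lem:leftmost}(2) and~\ref{lem:minors} say that the $\tau_k$ are partial sums:
\begin{equation}\label{eq:sum}
\tau_{p-1}=0,\qquad \tau_k-\tau_{k-1}=\begin{cases}t_k&\text{if }i_k=i,\\0&\text{if }i_k\ne i.\end{cases}
\end{equation}
In particular $\tau_p=t_p$, and so $H_p=N_p/F_{p-1}\equiv1$.

\smallskip
{\it (i) We claim that, when the sequence reaches a vertex $k\in\{p,p^+,\dots,q\}$, its exchange ratio is $X_k=t_{k^+}/\tau_k$; and that, if $k\neq q$, the mutation at $k$ produces a variable $A'_k\equiv H_{k^+}$.}

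The formula for $X_p$ is (b) for $l-1$. Let $k\ne q$, and assume the formula for $X_k$ and the whole claim for the preceding vertices. By \eqref{eq:DA},
\begin{equation}\label{eq:row}
X_k=\frac{N_{k^+}}{H_kF_{k^+}}\equiv\frac{1}{A'_{k^-}A_{k^+}}\prod_{r:\,p<r<k^+<r^+}A_r^{-a_{ii_r}} .
\end{equation}
Here and in the rest of (i), anything indexed by $k^-$ is omitted if $k=p$. Every $r$ in the product has $i_r\ne i$. So the right side is written in the current variables, and it displays $\varepsilon_{kr}$ for all $r\ge p$. By \eqref{eq:sum},
\[
1+X_k=\tau_{k^+}/\tau_k,\qquad 1+X_k^{-1}=\tau_{k^+}/t_{k^+}.
\]
Hence \eqref{eq:Amut} gives $A'_k\equiv F_k^{-1}\,(\tau_{k^+}/\tau_k)\,H_kF_{k^+}=H_{k^+}$.

By \eqref{eq:row} and skew-symmetrizability, we have $\varepsilon_{rk}=1$ for $r=k^\pm$, $\varepsilon_{rk}=a_{i_ri}$ for $p<r<k^+<r^+$, and $\varepsilon_{rk}=0$ for all other $r\ge p$. By \eqref{eq:Xmut}, the only effects of the mutation on the $X_r$ with $r\ge p$ are these:
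\begin{itemize}
\item $X_k$ is inverted;
\item $X_{k^-}$ and $X_{k^+}$ are multiplied by $t_{k^+}/\tau_{k^+}$;
\item $X_r$ is multiplied by $(\tau_{k^+}/\tau_k)^{-a_{i_ri}}$ if $p<r<k^+<r^+$.
\end{itemize}
In particular $X_{k^+}$, which was still equal to $t_{k^{++}}/t_{k^+}$, becomes $t_{k^{++}}/\tau_{k^+}$. This proves the claim.

\smallskip
{\it (ii) We prove {\rm(a)} and {\rm(c)}.}

Passing from $u$ to $v_l$ replaces $F_k$ by $H_k$ and keeps the minors with $j\ne i$. So (a) follows from \eqref{eq:DA}, $H_p\equiv1$ and $A'_k\equiv H_{k^+}$, in view of the renaming $k\mapsto k^+$.

Next, $\tau=H_q/F_q\equiv A'_{q^-}/A_q$, where the numerator is omitted if $q=p$. By (i), the exchange ratio of $q$ in $\hat\bfs_l$ is $\tau^{-1}$, up to frozen variables. This proves (c).

\smallskip
{\it (iii) We prove {\rm(b)}.}

By (ii), the only vertex $\ge p$ that is newly frozen is $q^-$ (if $q>p$), and it is renamed $q$. So the frozen vertices are as stated. Write $t'_k=t^{v_l}_k$. From the definition, for $k>p$,
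\[
t'_k=\frac{t_k}{\tau_{k^-}\tau_k}\quad\text{if }i_k=i,\qquad\qquad t'_k=t_k\,\tau_k^{-a_{i_ki}}\quad\text{if }i_k\ne i.
\]
We now collect the factors listed in (i). In $\hat\bfs_l$, a mutated vertex $k$ has
\[
X_k=\frac{\tau_k}{t_{k^+}}\cdot\frac{t_{k^{++}}}{\tau_{k^{++}}}=\frac{t'_{k^{++}}}{t'_{k^+}}\quad\text{if }k^+<q,\qquad\qquad
X_k=\frac{\tau_k}{t_q}=\frac{\tau^{-1}}{t'_q}\quad\text{if }k^+=q.
\]
For $r>p$ with $i_r\ne i$, the factors telescope to give
\[
X_r=\frac{t_{r^+}}{t_r}\Bigl(\frac{\tau_{r^+}}{\tau_r}\Bigr)^{-a_{i_ri}}
=\begin{cases}t'_{r^+}/t'_r&\text{if }r^+\le n,\\ \tau^{-a_{i_ri}}/t'_r&\text{if }r^+=\infty.\end{cases}
\]
After the freezing, the powers of $\tau$ appear only at frozen vertices, and by (c) $\tau$ is a Laurent monomial in frozen variables. So these powers may be dropped. By (a), the $t'_k$ are Laurent monomials not involving $A_q$, so the formulas survive the deletion of $q$. After the renaming they become (b).
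\end{proof}

\subsection{Richardson varieties}

\begin{thm}\label{thm:main}
For every word $\bfw$ and every $v\le m_*(\bfw)$, the seed $\bfs(v,\bfw)$ has full rank and
\[
\BC[\oZ_{v,\bfw}]\cong R_v=\CU(\bfs(v,\bfw)).
\]
In particular, $\BC[\oB_{v,w}]\cong\CU(\bfs(v,\bfw))$ if $v\le w$ and $\bfw$ is a reduced expression of $w$.
\end{thm}

\begin{proof}
By \eqref{eq:R}, it suffices to show that $\bfs_l$ has full rank and $\CU(\bfs_l)=R_{v_l}$ for all $l$. The case $l=0$ is Proposition~\ref{prop:base}. Assume the statement for $l-1$, and let $\tau$ be as in Proposition~\ref{prop:rings}. Then $\hat\bfs_l$ has full rank, and $\tau\in R_{v_{l-1}}=\CU(\hat\bfs_l)$. By Proposition~\ref{prop:step}(c), Lemma~\ref{lem:freeze} applies to $\hat\bfs_l$. So $\bfs_l$ has full rank, and with Proposition~\ref{prop:rings} we obtain
\[
\CU(\bfs_l)[\tau^{\pm1}]=R_{v_{l-1}}[\tau^{-1}]=R_{v_l}[\tau^{\pm1}].
\]
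The variables of $\bfs_l$ are $U_{v_l}$-invariant by Proposition~\ref{prop:step}(a). Hence both $\CU(\bfs_l)$ and $R_{v_l}$ lie in the field $\BC(z)^{U_{v_l}}$, over which $\tau$ is transcendental. Comparing coefficients of $\tau^0$ gives $\CU(\bfs_l)=R_{v_l}$.
\end{proof}

\begin{example}
Let $G=SL_4$, $\bfw=(1,2,3,2,1)$ and $v=s_2$, so that $p=2$ and $q=4$. The variables of $\bfs_0$ are
\[
A_1=z_1,\quad A_2=z_2,\quad A_3=z_3,\quad A_4=z_2z_4-z_3,\quad A_5=z_1z_5-A_4,
\]
and the mutable vertices are $1$ and $2$. The single mutation gives $A'_2=(A_3+A_4)/A_2=z_4$, and
\[
\tau=t_2+t_4=\frac{A_1}{A_2}+\frac{A_1A_3}{A_2A_4}=\frac{A_1A'_2}{A_4}.
\]
So both mutable vertices get frozen, $A_4$ is deleted, and $R_v=\BC[z_1^{\pm1},z_3^{\pm1},z_4^{\pm1},A_5^{\pm1}]$.
\end{example}

\end{document}
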